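\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{L\'evy diffusion with the least possible randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'evy diffusion is usually traced to a sporadic source of randomness that erases the memory of the velocity. We determine how much randomness is needed. If a finite-valued velocity has $p(n)$ distinct histories of duration $n$, the rescaled trajectory stays at a distance at least of order $[\log(2+p(n)/n)]^{-1/\alpha}$ from $\alpha$-stable motion. For $1<\alpha\le2$, in every dimension, and from nearly linear up to polynomial $p(n)$, this order is attained by a limit-periodic dichotomous velocity. Superlinear complexity is therefore the exact threshold for L\'evy diffusion. We also obtain the L\'evy limit at zero entropy for a L\'evy walk with exactly the usual waiting-time density and correlation function.
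\end{abstract}

\maketitle

\section{Introduction}

L\'evy processes are the basic model of superdiffusion, and the L\'evy walk is the usual way of reconciling them with a finite speed \cite{ZDK}. This paper concerns their derivation from dynamics. Its starting point is the work of Bologna, Grigolini and Riccardi \cite{BGR}.

\subsection{L\'evy walk and sporadic randomness}

In Ref.~\cite{BGR} a particle moves on a line with a velocity $\xi=\pm W$ that is redrawn at the end of each flight. The flight duration has density
\begin{equation}\label{psi}
\psi(t)=\frac{(\mu-1)T^{\mu-1}}{(T+t)^{\mu}},\qquad 2<\mu<3,
\end{equation}
and the normalized velocity correlation is
\begin{equation}\label{Phi}
\Phi_\xi(t)=\frac{\mu-2}{T}\int_t^\infty(t'-t)\psi(t')\,dt'=(1+t/T)^{2-\mu}.
\end{equation}
At long times the Fourier transform of the position density is found to obey
\begin{equation}\label{levy}
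\partial_t\hat\sigma=-b|k|^\alpha\hat\sigma,\qquad
b=(\alpha-1)\Gamma(1-\alpha)\cos\frac{\pi\alpha}{2}\,\frac{(WT)^\alpha}{T},
\end{equation}
with $\alpha=\mu-1$. The authors make this derivation conditional on a microscopic source of randomness and on the erasure of memory that it causes. They leave the case of several dimensions open.

Later work made the L\'evy limit rigorous for intermittent maps \cite{Gou,MZ}. It also showed that the memory-kernel diffusion equation discussed in Ref.~\cite{BGR} is not exact for non-Poisson renewal noise \cite{AGPW,BM}, and we make no use of that equation. In all these treatments the generator has positive Kolmogorov--Sinai entropy.

\subsection{From chaotic to non-chaotic generators}

Ordinary diffusion is known not to require chaos. Numerical evidence appears in Refs.~\cite{DC,CCFV}. Every ergodic aperiodic system has an observable obeying the central limit theorem \cite{BD}, and even one whose sums converge to Brownian motion \cite{Vol}. Smooth zero-entropy examples were given in Ref.~\cite{DDKN}, and a real-analytic one with Brownian limits in Ref.~\cite{CS}.

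On the L\'evy side the closest result is due to Kosloff and Voln\'y \cite{KV}: every ergodic aperiodic system has an observable whose sums converge to symmetric $\alpha$-stable motion. Their convergence is in the Skorokhod $J_1$ topology, which is stronger than ours, but their observable is unbounded and cannot serve as a finite velocity. These works do not ask how simple the velocity can be, or what accuracy a given complexity allows.

Two other lines of work bear on this question. Creutz \cite{Cre} proved that superlinear word complexity is the exact threshold for mixing; see also Ref.~\cite{CK}. Our threshold has the same form, although our sequences are not even weakly mixing. It is also known that describing a stable path to accuracy $\epsilon$ takes of order $\epsilon^{-\alpha}$ bits \cite{Kazi,GW,LP,AD}. The exponent in our result is this known one, and the first two estimates of the Appendix are versions of that fact. What is new, to our knowledge, is the exact role of the factor $n$ in the complexity, and a single stationary velocity that achieves the coding rate on all time scales at once.

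\subsection{The complexity approach}

Fix $1<\alpha\le2$ and put $H=1/\alpha$. Let $L(t)$ be a nonzero strictly $\alpha$-stable L\'evy process in $\mathbb R^d$. Thus $L$ has stationary independent increments, and $L(\lambda t)$ has the law of $\lambda^HL(t)$. Skewed, anisotropic and Brownian processes are included. We write $|\cdot|$ for the maximum norm and $\langle\cdot\rangle$ for averages. The letters $C,c$ denote positive constants that may change from line to line.

Let the velocity equal $\xi_j$ during the time interval $[j,j+1)$, with $\xi_j$ in a finite subset of $\mathbb R^d$. The rescaled trajectory is
\begin{equation}\label{xn}
x_n(t)=n^{-H}\int_0^{nt}\xi(u)\,du .
\end{equation}
The \emph{complexity} $p(n)$ is the number of words $(\xi_s,\dots,\xi_{s+n-1})$ that occur with positive probability for some $s$. Positive entropy forces $p(n)$ to grow exponentially, whereas an irrational rotation gives linear growth. We may read $\log[p(n)/n]$ as the information in a history beyond that needed to read a clock.

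We measure the distance from L\'evy statistics by
\begin{equation}\label{Delta}
\Delta(n)=\inf\int_0^1\big\langle\min\{1,|x_n(t)-L(t)|\}\big\rangle\,dt,
\end{equation}
where the infimum is over all couplings of $\xi$ and $L$. This compares whole paths, so it tests the Markov property as well as the one-time density.

For stationary $\xi$, the condition $\Delta(n)\to0$ is equivalent to convergence of all finite-dimensional distributions of $x_n$ to those of $L$. Indeed, if they converge, replacing both paths by step functions with $m$ equal steps costs at most $Cm^{-H}+o(1)$ in Eq.~(\ref{Delta}), and the step functions converge in law. Conversely, averaging the increments over an initial time in $[0,1/2]$ bounds their mean truncated error by $C\Delta(n)+o(1)$ for lags up to $1/2$. Larger lags follow by scaling.

A sequence is a \emph{regular Toeplitz sequence} if each term repeats periodically and, along some sequence of periods, the terms repeating with that period have density tending to one. Such a sequence is limit-periodic. All its words have frequencies, uniformly in the starting point, so it determines a unique stationary ensemble \cite{JK}. The only random element in this ensemble is the origin of time.

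\subsection{Purpose and outline}

We replace the two conditions of Ref.~\cite{BGR} by a sharp quantitative one. We prove the following three results.

\medskip\noindent\textbf{Result I.} \emph{There is $c>0$, depending only on $L$, such that every finite-valued velocity, stationary or not, satisfies for all $n$}
\begin{equation}\label{lower}
\Delta(n)\ge c\,\big[\log\big(2+p(n)/n\big)\big]^{-1/\alpha}.
\end{equation}
\emph{This remains true if $n^{-H}$ in Eq.~(\ref{xn}) is replaced by any other factor.}

\medskip\noindent\textbf{Result II.} \emph{Let $W>0$. Let $G(n)$ be nondecreasing and unbounded, with $G(n)/\log n$ nonincreasing for large $n$. There is a regular Toeplitz sequence with values in $\{-W,W\}^d$ such that, for all large $n$,}
\begin{equation}\label{upper}
p(n)\le n\,e^{G(n)},\qquad \Delta(n)\le C\,G(n)^{-1/\alpha}.
\end{equation}

\medskip\noindent\textbf{Result III.} \emph{Let $1<\alpha=\mu-1<2$, and let $e$ be a symmetrically distributed Euclidean unit vector in $\mathbb R^d$. There is a stationary ergodic flow of zero entropy that drives a walk of speed $W$, with flight directions distributed as $e$, for which Eqs.~(\ref{psi}) and (\ref{Phi}) hold exactly. The finite-dimensional distributions of $x_n$ converge to those of the L\'evy process with characteristic function $\exp[-tb\langle|k\cdot e|^\alpha\rangle]$. For $d=1$ this is Eq.~(\ref{levy}).}

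\medskip
Results I and II show that a stationary velocity with $p(n)\le n\,g(n)$ for large $n$ can produce L\'evy diffusion \emph{if and only if} $g(n)\to\infty$. For sufficiency, take $n_0\ge2$ with $g\ge2$ from $n_0$ on, and use
$G(n)=\inf_{m\ge n_0}\log g(m)\,\max\{1,\log n/\log m\}$.

Sections II, III and IV prove the three results in turn, and Section V discusses them. Three auxiliary calculations are in the Appendix.

\section{The complexity required by L\'evy statistics}

The idea is that a trajectory close to a L\'evy path remains close to it after a small time shift. Each successful approximation therefore uses a number of words proportional to $n$, while each word can approximate only a tiny fraction of the L\'evy paths.

By projecting on a coordinate in which $L$ is nonzero, we may take the paths to be real. For functions on $[0,1/4]$ define the pseudometric
\[
\rho(f,g)=\inf_{a\in\mathbb R}\int_0^{1/4}\min\{1,|f(t)-g(t)-a|\}\,dt .
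\]
Part 1 of the Appendix shows that, for all small $r$ and every fixed measurable $f$,
\begin{equation}\label{ball}
\Pr\{\rho(L,f)\le r\}\le\exp(-c_1r^{-\alpha}).
\end{equation}

Suppose that $\Delta(n)<\epsilon$, with $\epsilon$ small enough in terms of $L$, and put $\delta=\epsilon^\alpha\le1/8$. Choose a coupling of cost less than $\epsilon$, and set
\[
\Theta=\int_0^1\min\{1,|x_n-L|\}\,dt+\int_0^{1/2}\sup_{0\le u\le2\delta}|L(t+u)-L(t)|\,dt .
\]
The process $L$ is a martingale with finite moments of every order below $\alpha$. Doob's inequality and scaling give $\langle\Theta\rangle\le C_1\epsilon$. With $r=2C_1\epsilon$, the event $E=\{\Theta\le r\}$ thus has probability at least $1/2$. On $E$,
\begin{equation}\label{shift}
\rho\big(x_n(a+u+\cdot),\,L(a+\cdot)\big)\le r
\qquad\text{for } a\in\{0,\tfrac14\},\ 0\le u\le2\delta .
\end{equation}
Consider the words $w_s=(\xi_s,\dots,\xi_{s+n-1})$ for the integers $0\le s\le\delta n$. There are more than $\delta n$ such integers.

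Suppose first that $E$ occurs and these words are distinct. Each word $w$ defines a rescaled path $f_w$, and $f_{w_s}$ differs from $x_n(s/n+\cdot)$ by a constant. By Eq.~(\ref{shift}), more than $\delta n$ of the $p(n)$ words satisfy $\rho(L,f_w)\le r$. By Eq.~(\ref{ball}) and Markov's inequality, this has probability at most
\[
\frac{p(n)}{\delta n}\exp(-c_1r^{-\alpha}).
\]

Suppose next that $E$ occurs and $w_s=w_{s+h}$, with $0\le s<s+h\le\delta n$. Then $\xi_{j+h}=\xi_j$ for $s\le j<s+n$. Choose a multiple $h'$ of $h$ in $[n/4,n/4+\delta n]$. Iterating gives $\xi_{j+h'}=\xi_j$ for $s\le j<s+n/2$. Hence $x_n(s/n+\cdot)$ and $x_n((s+h')/n+\cdot)$ differ by a constant on $[0,1/4]$. Two applications of Eq.~(\ref{shift}) yield
\[
\rho\big(L(\tfrac14+\cdot),L\big)\le2r .
\]
But $L(\frac14+\cdot)-L(\frac14)$ is a copy of $L$ independent of the path on $[0,1/4]$. By Eq.~(\ref{ball}), this event has probability at most $1/4$ when $\epsilon$ is small.

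The two cases exhaust $E$, so
\[
p(n)\ge\tfrac14\,\epsilon^\alpha n\exp[c_1(2C_1\epsilon)^{-\alpha}]\ge n\exp(c_2\epsilon^{-\alpha})
\]
for small $\epsilon$. If $\epsilon$ is the right side of Eq.~(\ref{lower}) and $c$ is small enough, this gives $p(n)/n\ge2+p(n)/n$, which is impossible. This proves Result I. Neither stationarity nor the normalization of $x_n$ was used.

\section{The limit-periodic generator}

We use L\'evy's midpoint-displacement construction, with the random displacements replaced by periodic ones. We then round the result, scale by scale, to a dichotomous velocity. After rescaling $L$ we may take $W=1$.

\subsection{Periodic midpoint displacements}

Part 2 of the Appendix provides an integer $q\ge1$ and a constant $C$ with the following property. For every large integer $M$ there is a list of $2^{qM}$ functions $y:[0,\infty)\to\mathbb R^d$ such that, if $y$ is drawn uniformly from the list and $[t,t+\lambda]\subset[0,1]$ is any dyadic interval with $\lambda\ge2^{-2M}$:
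\begin{enumerate}
\item[(a)] $\langle|y(t+\lambda)-y(t)|\rangle\le C\lambda^H$;
\item[(b)] $y$ can be coupled with $L$ so that, with probability at least $1-C/M$,
\[
\big|\lambda^{-H}[y(t+i\lambda)-y(t)]-L(i)\big|\le1\qquad(0\le i\le M+1).
\]
\end{enumerate}

Put $\gamma(k)=G(2^k)$. For a constant $A$ and all large $k\le l$ we have
\begin{equation}\label{gamma}
\gamma(k)\le Ak,\qquad \gamma(l)\le\frac lk\,\gamma(k)\le\gamma(k)+A(l-k).
\end{equation}
Fix $\kappa>0$ with $2q\kappa A\le(1-H)/2$ and $(2q+4+4qd)\kappa\le1/2$, and then fix a large integer $k_0$. For $r\ge1$ let $M_r$ be the largest power of two not exceeding $\kappa\gamma(k_{r-1})$, and put $k_r=k_{r-1}+M_r$. Since $k_r\le2k_{r-1}$,
\begin{equation}\label{M}
M_r\le M_{r+1}\le2M_r,\qquad
\tfrac14\kappa\gamma(k)\le M_r\le\kappa\gamma(k)\quad(k_{r-1}\le k\le k_r).
\end{equation}

A \emph{cell of level $k$} is an interval $I=[i2^k,(i+1)2^k)$ with $i\in\mathbb Z$. Let $\Lambda_I$ be the tent function of height one on $I$. For a function $y$, let $c_I(y)$ be its value at the midpoint of $I$ minus the mean of its values at the endpoints.

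On the closure of the $i$th cell of level $k_r$, define the \emph{template}
\[
y^r(t)=2^{Hk_r}\,y(2^{-k_r}t-i),
\]
where $y$ is entry number $i\bmod2^{qM_r}$ of the list for $M_r$. Increments of $y^r$ are only taken within one such cell.

We must pass from one template to the next as the scale grows. Doing so at a fixed level would spoil the statistics at that scale, so we let the switching level depend on time:
\[
\theta_r(t)=k_{r-1}+1+\big(\lfloor2^{-\ell_r}t\rfloor\bmod M_r\big),\qquad \ell_r=k_{r+1}+qM_{r+1}.
\]
This function is constant on cells of level $\ell_r$. It depends only on binary digits of $t$ above those that select the entries of $y^r$ and $y^{r+1}$. For a cell $I$ of level $k$, with $k_{r-1}<k\le k_r$, set
\begin{equation}\label{cI}
c_I=\begin{cases}c_I(y^r)&\text{if } k\le\theta_r \text{ on } I,\\ c_I(y^{r+1})&\text{if } k>\theta_r \text{ on } I.\end{cases}
\end{equation}

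Property (a) applies to both halves of $I$ in both templates, because $M_r+M_{r+1}\le2M_{r+1}$. Also, no entry of a list exceeds the list average by more than the length of the list. Averaging over the cells of level $k$, we obtain
\begin{equation}\label{cbounds}
\langle|c_I|\rangle\le C2^{Hk},\qquad
\max_I|c_I|\le B_k\equiv C2^{Hk+2q\kappa\gamma(k)},
\end{equation}
where we take $C\ge1$. All the coefficients of levels at most $k$ have the common time period
\begin{equation}\label{Q}
Q_k=2^{\ell_r}M_r\le2^{k+(2q+4)\kappa\gamma(k)}.
\end{equation}

\subsection{Rounding to a dichotomous velocity}

We treat each coordinate separately. Let $u_k$ be the largest power of two not exceeding $2^{Hk}/\gamma(k)$. For $k\ge k_0$ these units are nondecreasing and at least $2$. Put
\[
R_k=\sum_{l>k}2^{k+1-l}(B_l+u_{l-1}).
\]
By Eq.~(\ref{gamma}) and the choice of $\kappa$, we have $B_l\le B_k2^{(1+H)(l-k)/2}$. Hence $R_k\le CB_k$ and $R_k2^{-k}\to0$. We take $k_0$ so large that $R_{k_0}\le2^{k_0}$.

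Call a displacement $D$ \emph{admissible at level $k$} if $D\in u_k\mathbb Z$ and $|D|\le R_k$. If a cell $I$ of level $k>k_0$ carries such a displacement, give its left and right halves the displacements
\begin{equation}\label{split}
D'=u_{k-1}\left\lfloor\frac{D/2+c_I}{u_{k-1}}\right\rfloor,\qquad D''=D-D'.
\end{equation}
Both are admissible, because $u_{k-1}$ divides $u_k$ and $R_{k-1}=R_k/2+B_k+u_{k-1}$. At level $k_0$, fill the cell with $(2^{k_0}+D)/2$ plus signs followed by minus signs. In this way each cell $I$ and each admissible $D$ determine a word $w(I,D)$ whose sum is $D$.

When $D$ increases by $u_k$, the quantity $D'$ increases by an amount between $0$ and $u_k$. Thus $D'$ and $D''$ are nondecreasing in $D$, and by induction so is every letter of $w(I,D)$. The words for the two extreme admissible values have sums differing by at most $2R_k$. It follows that all but at most $R_k$ letters of $w(I,D)$ are independent of $D$.

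Let $\xi^{(K)}$ be the concatenation of the words $w(I,0)$ over all cells of level $K$, in all $d$ coordinates. It has period $Q_K$. For every $K'\ge K$, the sequence $\xi^{(K')}$ agrees with $\xi^{(K)}$ outside a fixed $Q_K$-periodic set $E_K$ of density at most $dR_K2^{-K}$, which tends to zero.

Since the periods are powers of two, these sequences and sets extend to the $2$-adic integers. For almost every $2$-adic integer $\omega$, each of the points $\omega+j$ avoids some $E_K$. Fix such an $\omega$ and define
\begin{equation}\label{limit}
\xi_j=\lim_{K\to\infty}\xi^{(K)}_{\omega+j}.
\end{equation}
This is a regular Toeplitz sequence. Each of its words occurs in $\xi^{(K)}$ for all large $K$, and its word frequencies are the limits of those of $\xi^{(K)}$. It is therefore enough to prove Eq.~(\ref{upper}) for $\xi^{(K)}$, with $K$ large compared with $n$ and constants independent of $K$.

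Let $2^{k-1}<n\le2^k$. A word of length $n$ lies in two adjacent cells of level $k$. It is determined by its position modulo $Q_k$ and by the displacements of these two cells. Each coordinate of a displacement has at most $2R_k/u_k+1$ values, so
\[
p(n)\le2n\,2^{(2q+4)\kappa\gamma(k)}\big[C\gamma(k)2^{2q\kappa\gamma(k)}\big]^{2d}.
\]
Since $\gamma(k)\le2G(n)$, the choice of $\kappa$ gives $p(n)\le Cn\,G(n)^{2d}2^{G(n)}\le ne^{G(n)}$ for large $n$.

\subsection{The L\'evy regime}

Let $X(t)$ be the integral of $\xi^{(K)}$ from $0$ to $t$. By Eq.~(\ref{split}),
\begin{equation}\label{schauder}
X(t)=\sum_{k=k_0+1}^{K}\ \sum_{I\text{ of level }k}(c_I+\varepsilon_I)\Lambda_I(t)+O(2^{k_0}),
\qquad|\varepsilon_I|\le u_{k-1}.
\end{equation}
The remainder vanishes at multiples of $2^{k_0}$. The stationary trajectory is $X(s+t)-X(s)$, with $s$ uniform in $\{0,\dots,Q_K-1\}$. The binary digits of $s$ are independent fair bits.

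Fix a large $j$, let $k_{r-1}\le j<k_r$, and put
\[
M=M_r,\qquad n=2^jM,\qquad J=\log_2n+\Big\lceil\frac{\log_2M}{1-H}\Big\rceil .
\]
Then $J-j=O(\log M)$, so $J-j\le M$. Moreover
\begin{equation}\label{J}
n2^{-J}\le1/M,\qquad n2^{-(1-H)J}\le n^H/M\le2^{Hj}.
\end{equation}
Write $s=s'+2^jv$, with $s'$ a multiple of $2^j$ and $0\le v<1$. The variables $s'$ and $v$ are independent. Define
\[
V_i=2^{-Hj}\big[X(s'+i2^j)-X(s')\big],\qquad0\le i\le M+1 .
\]
We claim that $s'$ can be coupled with $L$ so that
\begin{equation}\label{claim}
\Big\langle\min\big\{1,M^{-H}\max_i|V_i-L(i)|\big\}\Big\rangle\le CM^{-H}.
\end{equation}
Only levels above $j$ contribute to $V$, and the time interval involved has length at most $2n$. We separate three contributions.

\emph{Rounding errors.} Those of level $l>j$ change the increments of $X$ by at most $u_{l-1}\min\{2,4n2^{-l}\}$, and $u_{l-1}\le2^{Hl}/\gamma(j)$. Their sum is at most $Cn^H/\gamma(j)\le Cn^H/M$. By Eq.~(\ref{J}), they change each $V_i$ by at most $C$.

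\emph{Levels above $J$.} The term $c_I\Lambda_I$ of level $l$ has slope of size $2^{1-l}|c_I|$. By Eq.~(\ref{cbounds}), the mean total variation of level $l$ over our interval is at most $Cn2^{-(1-H)l}$. Summing over $l>J$ and using Eq.~(\ref{J}), we find that the largest resulting change in $V_i$ has mean at most $C$.

\emph{Levels in $(j,J]$.} Discard the event that our interval is not contained in the closure of one cell $I_*$ of level $J$. Discard also the event that $\theta_r(s')$ or $\theta_{r+1}(s')$ lies in $(j,J]$. Together these have probability at most $2/M+2(J-j)/M\le CM^{-H}$.

Put $r^*=r$ if $\theta_r(s')>J$, and $r^*=r+1$ otherwise. In both cases $J\le k_{r^*}$. Outside the discarded events, Eq.~(\ref{cI}) takes all the coefficients of these levels within $I_*$ from the single template $y^{r^*}$. At the multiples of $2^j$, the sum of these levels is then $y^{r^*}$ minus its chord over $I_*$.

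Now condition on $r^*$ and on the position of $s'$ within its cell of level $k_{r^*}$. The list entry is still uniform, because it is selected by different digits of $s$. By (a) and Eq.~(\ref{J}), the chord changes the $V_i$ by an amount whose maximum has mean at most $C$. By (b), with $\lambda=2^{j-k_{r^*}}\ge2^{-2M_{r^*}}$ and $M_{r^*}\ge M$, the normalized increments of the template can be coupled to within $1$ of the $L(i)$, except with probability $C/M$. Adding the three contributions proves Eq.~(\ref{claim}).

We may take the coupling independent of $v$. Then
\[
L^*(t)=M^{-H}[L(v+Mt)-L(v)]
\]
is a copy of $L$. By Eqs.~(\ref{cbounds}) and (\ref{schauder}), replacing $X$ by its polygonal interpolation on the grid $2^j\mathbb Z$ changes $X(s+nt)$ by at most $C2^{Hj}=Cn^HM^{-H}$ in mean, for each $t$. Replacing $L$ by its polygonal interpolation on the integers changes $L^*(t)$ by at most $CM^{-H}$ in mean. Equation (\ref{claim}) compares the two polygons. Hence
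\begin{equation}\label{final}
\sup_{0\le t\le1}\big\langle\min\{1,|x_n(t)-L^*(t)|\}\big\rangle\le CM^{-H}.
\end{equation}

Finally, as $j$ increases by one, $n=2^jM$ is multiplied by $2$ or $4$. For $n/4\le n'\le n$, restricting and rescaling the coupling gives $\Delta(n')\le4^{1+H}\Delta(n)$. Since $\log_2n\le2j$, Eqs.~(\ref{gamma}) and (\ref{M}) give $M\ge\kappa G(n')/8$. This completes the proof of Result II.

\section{The exact L\'evy walk at zero entropy}

The generator of Section III does not have the flights of Eq.~(\ref{psi}). We now show that they can be kept without restoring any entropy. The tool is the classical fact that values of a polynomial with random coefficients are independent in small groups \cite{Joffe}.

Choose $\nu_0,\nu_1,\dots$ such that $1,\nu_0,\nu_1,\dots$ are rationally independent. For each $\ell\ge0$ consider the skew shift of the $(\ell+2)$-dimensional torus,
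\[
(\omega_1,\dots,\omega_{\ell+2})\mapsto
(\omega_1+\omega_2,\ \dots,\ \omega_{\ell+1}+\omega_{\ell+2},\ \omega_{\ell+2}+\nu_\ell)\pmod1 .
\]
Take the product of these maps, with the uniform measure. Every finite subproduct is an affine map with unipotent linear part, so the entropy is zero. The product is also ergodic \cite{Fur}. Indeed, a Fourier mode with a finite orbit under the linear part involves only the last coordinate of each torus, and such a mode is multiplied by a phase different from one unless it is constant.

After $i$ steps the first coordinate of the $\ell$th torus is
\[
\phi_\ell(i)=\sum_{a=0}^{\ell+1}\binom ia\omega_{a+1}+\binom{i}{\ell+2}\nu_\ell\pmod1 .
\]
For $\ell+2$ distinct integers $i$, the integer matrix $\binom ia$ has a nonzero determinant of Vandermonde type, so it preserves the uniform measure on the torus. Thus any $\ell+2$ of the variables $\phi_\ell(i)$ are independent and uniform on $[0,1)$.

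Let the direction $e_i$ of the $i$th flight be a fixed function of $\phi_0(i)$, chosen to have the law of $e$. Let its duration be
\begin{equation}\label{tau}
\tau_i=T(U_i^{-H}-1),\qquad U_i=\sum_{\ell\ge1}2^{-\ell}\lfloor2\phi_\ell(i)\rfloor .
\end{equation}
Each $U_i$ is uniform, so $\tau_i$ has exactly the density (\ref{psi}), with mean $\bar\tau=T/(\alpha-1)$. The directions have mean zero, are pairwise independent, and are independent of all the durations.

The walk is the suspension flow with roof $\tau_0$, with velocity $We_i$ during flight $i$. Its stationary measure weights the tori by $\tau_0/\bar\tau$ and places time zero uniformly within flight $0$. The flow is ergodic, and its entropy is zero by Abramov's formula. Distinct flights are uncorrelated given the durations, so
\[
W^{-2}\langle\xi(0)\cdot\xi(t)\rangle=\Pr\{0\text{ and }t\text{ lie in one flight}\}
=\bar\tau^{-1}\langle(\tau_0-t)_+\rangle .
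\]
This is exactly Eq.~(\ref{Phi}).

Let $\zeta:[0,\infty)\to\mathbb R^d$ be a step function of bounded support, and put $S_n=n^{-H}\sum_{i\ge1}\zeta(i/n)\cdot e_i\,\tau_i$. Part 3 of the Appendix shows that, under the unweighted measure,
\begin{equation}\label{char}
\langle e^{\imath S_n}\rangle\to\exp\Big[-T^\alpha\Gamma(1-\alpha)\cos\frac{\pi\alpha}2\int\langle|\zeta(t)\cdot e|^\alpha\rangle\,dt\Big].
\end{equation}
The weight does not alter this limit, by Eagleson's argument \cite{Eag}. A fixed shift of the indices changes $S_n$ by a quantity that tends to zero in probability. We may therefore replace the weight $\tau_0$ by $m^{-1}\sum_{a<m}\tau_a$ for any fixed $m$, and this average tends to $\bar\tau$ in $L^1$ as $m\to\infty$.

It remains to pass from flight number to time. By the ergodic theorem, $nt/\bar\tau+o(n)$ flights are completed by time $nt$. Fix $\delta>0$. With probability tending to one,
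\[
x_n(t)-Wn^{-H}\sum_{1\le i\le nt/\bar\tau}e_i\tau_i=Wn^{-H}\sum_ie_iy_i,
\]
where $|y_i|\le\tau_i$, and $y_i=0$ unless $i=0$ or $|i-nt/\bar\tau|\le\delta n$. The $y_i$ do not depend on the directions. The conditional mean square of the right side is thus at most $W^2n^{-2H}\sum\tau_i^2$, summed over these indices.

The term $i=0$ is negligible. Under the unweighted measure, the other indices all have $U_i>\sqrt\delta/n$ except with probability $O(\sqrt\delta)$. The terms satisfying this inequality have total mean $O(\delta^{3/2-H})$. So the difference tends to zero in probability on letting $n\to\infty$ and then $\delta\to0$. By absolute continuity the same holds for the stationary measure.

Equation (\ref{char}) now gives the joint limit law of $x_n$ at any finite set of times. Its coefficient is $W^\alpha T^\alpha\Gamma(1-\alpha)\cos(\pi\alpha/2)/\bar\tau=b$. This proves Result III.

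\section{Concluding remarks}

Neither condition of Ref.~\cite{BGR} is necessary. Result III keeps the waiting-time density, the correlation function and the diffusion coefficient of that work at zero entropy, and it holds in any dimension. Result II also removes the microscopic erasure of memory. The velocity of Eq.~(\ref{limit}) repeats after the time $Q_K$ outside a set of vanishing density, so its correlation returns arbitrarily close to one. Its long-time limit is nevertheless Markovian.

What is necessary is superlinear complexity. A step function driven by a rotation or by an exchange of finitely many intervals has $p(n)\le Cn$, and so does a primitive substitution. By Result I, none of these can produce L\'evy or Brownian motion, whatever the initial ensemble and normalization. Above the threshold, the best distance allowed by $p(n)\le ne^{G(n)}$ is of exact order $G(n)^{-1/\alpha}$. For example, it is $(\log n)^{-1/\alpha}$ for $p(n)\le n^{1+a}$, and $(\log\log n)^{-1/\alpha}$ for $p(n)\le n\log n$.

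We have matched orders, not constants, and Result II covers complexities up to polynomial ones. Our generators are constructed for the purpose and their observables are discontinuous. We have not shown that a smooth Hamiltonian system can attain the bound (\ref{lower}).

\appendix*
\section{}

\emph{1. Proof of Eq.~(\ref{ball}).} Divide $[0,1/4]$ into $m$ intervals of length $2\lambda$, where $\lambda=1/(8m)$. On the first half of each interval put
\[
h(t)=L(t+\lambda)-L(t)-f(t+\lambda)+f(t).
\]
For every $a$, the integral of $\min\{1,|L-f-a|\}$ over the interval is at least the integral of $\min\{1,|h|\}$ over its first half.

A nondegenerate stable law has a bounded density. We can therefore fix $0<\eta\le1$, independently of $f$, $t$ and $m$, such that $\Pr\{|h(t)|\le\eta\lambda^H\}\le1/32$. Call an interval \emph{close} if $|h|\le\eta\lambda^H$ on at least half of its first half. By Markov's inequality this has probability at most $1/16$, and different intervals are independent.

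The probability that at least $m/2$ intervals are close is thus at most $2^m16^{-m/2}=2^{-m}$. Outside this event,
\[
\rho(L,f)>\frac m2\,\frac\lambda2\,\eta\lambda^H=\frac{\eta}{32}(8m)^{-H}.
\]
Taking the largest $m$ for which the right side is at least $r$ gives Eq.~(\ref{ball}).

\medskip
\emph{2. Existence of the lists.} Take $N=2^{qM}$ independent samples of $L$. There are fewer than $2^{2M+1}$ dyadic intervals to consider. By scaling and stationarity of the increments, each presents the same sampling problem.

For (a), fix $1<\alpha'<\alpha$. The von Bahr--Esseen inequality \cite{vBE} states that independent centered real variables satisfy $\langle|\sum Y_i|^{\alpha'}\rangle\le2\sum\langle|Y_i|^{\alpha'}\rangle$. Hence the sample mean of $|L(1)|$ exceeds $\langle|L(1)|\rangle+1$ with probability at most $CN^{1-\alpha'}$.

For (b), let $P$ be the law of the vector of coordinatewise integer parts $z_i=\lfloor L(i)\rfloor$, $1\le i\le M+1$, and put $z_0=0$. Let $\mathcal S$ be the set of integer vectors with
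\[
\sum_{i=1}^{M+1}\log(2+|z_i-z_{i-1}|)\le BM .
\]
Under $P$ the terms are dominated by the independent variables $\log(3+|L(i)-L(i-1)|)$, which have finite variance. For a suitable constant $B$, Chebyshev's inequality gives $P(\mathcal S^c)\le C/M$. Moreover,
\[
\#\mathcal S\le e^{(d+1)BM}\Big[\sum_{z\in\mathbb Z^d}(2+|z|)^{-d-1}\Big]^{M+1}\le e^{CM}.
\]

Let $\hat P$ be the empirical law of the $N$ samples. By the Cauchy--Schwarz inequality, $\sum_{z\in\mathcal S}|\hat P(z)-P(z)|$ has mean at most $(\#\mathcal S/N)^{1/2}$. It thus exceeds $1/M$ with probability at most $M(e^{CM}/N)^{1/2}$. When it does not, the total variation distance between $\hat P$ and $P$ is at most $C/M$, and a maximal coupling of the integer parts gives (b).

The probability that (a) or (b) fails for some dyadic interval is therefore at most
\[
2^{2M+1}\big[CN^{1-\alpha'}+M(e^{CM}/N)^{1/2}\big].
\]
For a large fixed $q$ this is less than one for all large $M$, so the required lists exist.

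\medskip
\emph{3. Proof of Eq.~(\ref{char}).} Fix $a>0$. Since the directions are uncorrelated and $2H>1$, the terms of $S_n$ with $U_i>a/n$ have total variance at most
\[
Cn^{1-2H}\int_{a/n}^1U^{-2H}\,dU\le Ca^{1-2H}.
\]
This tends to zero as $a\to\infty$, uniformly in $n$. The characteristic function of the remaining terms is $\langle\prod_i(1+f_i)\rangle$, where
\[
f_i=\mathbf 1_{\{U_i\le a/n\}}\big[\exp\big(\imath n^{-H}\zeta(i/n)\cdot e_i\,\tau_i\big)-1\big].
\]
By Eq.~(\ref{tau}) and the symmetry of $e$,
\[
\sum_i\langle f_i\rangle\to\Xi_a=-\int dt\int_0^a\big\langle1-\cos\big(TU^{-H}\zeta(t)\cdot e\big)\big\rangle\,dU .
\]
Let $F_k=\sum_{i_1<\dots<i_k}f_{i_1}\cdots f_{i_k}$, with $F_0=1$. For every $K\ge1$ we have the identity
\begin{equation}\label{expand}
\prod_i(1+f_i)-\sum_{k<K}F_k=\sum_{i_1<\dots<i_K}f_{i_1}\cdots f_{i_K}\prod_{i>i_K}(1+f_i),
\end{equation}
and $|1+f_i|=1$.

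Condition on the tori with $\ell\le K$. Any $K$ of the $f_i$ then become independent. Their conditional means $g_i$ satisfy $|g_i|\le2^{K+1}a/n$, are pairwise independent, and vanish for all but $O(n)$ indices. Hence $\sum_ig_i$ is bounded and converges in probability to $\Xi_a$. For $k\le K$ it follows that
\[
\langle F_k\rangle=\frac1{k!}\Big\langle\Big(\sum_ig_i\Big)^k\Big\rangle+O(1/n)\to\frac{\Xi_a^k}{k!}.
\]
The same argument applied to $|f_i|$ bounds the mean modulus of the right side of Eq.~(\ref{expand}), as $n\to\infty$, by $(Ca)^K/K!$, with $C$ independent of $K$. Letting $K\to\infty$ gives $\langle\prod_i(1+f_i)\rangle\to e^{\Xi_a}$. Equation (\ref{char}) follows on letting $a\to\infty$, since
\[
\int_0^\infty[1-\cos(zU^{-H})]\,dU=|z|^\alpha\,\Gamma(1-\alpha)\cos\frac{\pi\alpha}2 .
\]

\end{document}
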